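\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\partial_t}
\newcommand{\iO}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}\quad}

\title{\bf Sharp growth condition and uniqueness for a model\\
of solid-solid phase transitions in shape memory alloys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a three-dimensional system for the temperature, the displacement and
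the order parameter of a shape memory alloy. Bonetti, Colli, Fabrizio and
Gilardi found a global weak solution when the function $\alpha$ that couples
temperature and phase is bounded, whereas $\alpha$ grows linearly in the
original model. We determine the admissible growth. Under natural sign
conditions and a mild monotonicity condition on $\alpha$, a weak solution exists
for all finite-energy data with bounded initial phase if and only if
$\int_1^\infty\alpha(r)r^{-2}\,dr<\infty$. In particular, the known theorem does
not extend to linear growth, not even locally in time. For growth up to $r^{1/2}$
no sign condition is needed, and the weak solution is unique if the initial phase
lies in the domain of the phase operator. Multivalued nonlinearities are allowed
throughout.
\end{abstract}

\section{Introduction}

The subject of this paper is a Ginzburg--Landau model for the transition between
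austenite and martensite, introduced in \cite{BFG,DFG} and analyzed in
\cite{BCFG}. The unknowns are the absolute temperature $\theta$, a scalar
displacement $u$ and an order parameter $\chi$. In a bounded domain
$\Omega\subset\R^3$ and a time interval $(0,T)$ they solve
\begin{align}
&\bigl(c_0-\theta\alpha''(\theta)G(\chi)\bigr)\dt\theta
 -\theta\alpha'(\theta)G'(\chi)\dt\chi-\Delta\theta=R+|\dt\chi|^2,\label{I1}\\
&\dt^2u-\dive\sigma=B_\Omega,\qquad\sigma=\kappa\nabla u-\gamma(\chi)\ee,\\
&\dt\chi-\Delta\chi+\theta_cF'(\chi)+\alpha(\theta)G'(\chi)
 -\sigma\cdot\ee\,\gamma'(\chi)=0.\label{I3}
\end{align}
Here $\sigma$ is the stress, $\ee$ is a unit vector, $F$ is a possibly nonsmooth
potential, and $\gamma(s)=G(s)\operatorname{sign}s$. Initial values are
prescribed for $\theta,u,\dt u,\chi$. On $\Gamma=\partial\Omega$, with outer
normal $\nu$, one requires
\[
\partial_\nu\theta=0,\qquad\sigma\cdot\nu=b_\Gamma,\qquad\partial_\nu\chi=0 .
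\]
The value $\chi=0$ represents austenite, and the term $\alpha(\theta)G(\chi)$ of
the free energy favors this phase at high temperature. In \cite{BFG,DFG} one has
$\alpha(r)=(r-\theta_M)^+$. The existence theorem of \cite{BCFG} replaces this
function by a smooth and bounded one, and leaves uniqueness aside.

We ask how fast $\alpha$ may grow. The answer is the condition
\begin{equation}\label{dini}
\int_1^\infty\frac{\alpha^*(r)}{r^2}\,dr<\infty,\qquad
\text{where}\quad\alpha^*(r):=\max_{[0,r]}\alpha .
\end{equation}
It is sufficient under natural sign conditions (Theorem~\ref{exist}), and it is
necessary if $r^{-2/3}\alpha(r)$ is eventually nondecreasing
(Theorem~\ref{nonexist}). For $\alpha(r)=r(\ln r)^{-b}$ at infinity, the
threshold is thus $b>1$. We also prove a uniqueness theorem
(Theorem~\ref{unique}).

Let us describe the difficulties. First, for unbounded $\alpha$ the energy
balance gives no bound for $\dt\chi$ in $L^2$. We recover it from a functional
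that is concave in the thermal energy and carries a weight depending on $\chi$.
Weights of this kind go back to the theory of reaction-diffusion systems
\cite{HY}.

Second, to show that \eqref{dini} is necessary, we concentrate the initial
interfacial energy near sets of Cantor type. A local energy balance then forces a
definite contribution to the $L^2$ norms in \eqref{I3} at each scale, and these
contributions have an infinite sum.

Third, since $F'$ may be multivalued, the difference of two phase velocities has
no evident Lipschitz estimate in $L^2$. In the uniqueness proof we rewrite the
heat source so that all time derivatives can be moved away from the difference of
the phases. We then use a duality argument as in \cite{PS}, and a boundary
estimate for the wave equation that goes back to Miyatake \cite{Miy}.

As for related work, the term $|\dt\chi|^2$ also occurs in Fr\'emond's model of
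phase change with microscopic motions \cite{BFL}, where the coupling is linear in
$\theta$. Global solutions of that model are known in one dimension \cite{LS},
and in higher dimensions for conductivities with power growth \cite{FPR}. For the
Fourier law, Lasarzik, Rocca and Schimperna \cite{LRS} construct solutions
satisfying energy and entropy inequalities and prove weak-strong uniqueness for
smooth potentials. See \cite{BF} for recent results of this type on another
non-isothermal system. The solutions of \cite{LRS} are not required to have
$\dt\chi\in L^2$. We keep the stronger notion of \cite{BCFG}, in which the heat
equation holds as an equation. We know of no earlier result on unbounded $\alpha$,
or on uniqueness, for \eqref{I1}--\eqref{I3} in this class.

Section~\ref{S2} contains the assumptions and the statements. In
Section~\ref{S3} we solve a truncated problem, and in Section~\ref{S4} we remove
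the truncation. Sections~\ref{S5} and~\ref{S6} deal with nonexistence and
uniqueness, respectively.

\section{Assumptions and results}\label{S2}

Let $\Omega\subset\R^3$ be bounded, connected and smooth. We put
$Q_t:=\Omega\times(0,t)$, $Q:=Q_T$, and
\[
H:=L^2(\Omega),\quad V:=H^1(\Omega),\quad W:=H^2(\Omega),\quad
W_0:=\{v\in W:\partial_\nu v=0\}.
\]
The norms of $H$ and $L^p(\Omega)$, and of their powers, are $\|\cdot\|$ and
$\|\cdot\|_p$. The constants $c_0,\kappa,\theta_c$ are positive, $|\ee|=1$, and
\begin{align}
&F=F_1+F_2,\quad F_1:\R\to[0,\infty]\text{ is convex, proper, l.s.c.},\quad
 F_2\in C^2(\R),\ F_2''\text{ is bounded},\label{hF}\\
&G\in C^1(\R),\quad G\ge0=G(0),\quad G,G'\text{ are bounded},\quad
 G'\text{ is Lipschitz},\\
&\alpha\in C^2([0,\infty)),\quad\alpha\ge0=\alpha(0),\quad
 r\alpha''(r)\text{ is bounded},\\
&c_0-r\alpha''(r)G(s)\ge\lambda_0>0\quad\text{for all }r\ge0,\ s\in\R.\label{hpar}
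\end{align}
We set $\beta:=\partial F_1$, $\pi:=F_2'$ and $\eta(r):=\alpha(r)-r\alpha'(r)$.
Then $\gamma$ and $\gamma'$ are bounded and Lipschitz, $\eta(0)=\eta'(0)=0$, and
for some $C_0$
\begin{equation}\label{cap}
\lambda_0\le c_0+\eta'(r)G(s)\le C_0,\qquad
\lambda_0r\le c_0r+\eta(r)G(s)\le C_0r .
\end{equation}
The data satisfy
\begin{align}
&0\le R\in L^1(Q),\quad B_\Omega\in L^2(Q),\quad b_\Gamma\in H^1(0,T;L^2(\Gamma)),
 \label{hR}\\
&\theta_0>0,\quad\theta_0,\,\ln\theta_0\in L^1(\Omega),\quad u_0\in V,\quad
 u_0'\in H,\quad\chi_0\in V,\quad F_1(\chi_0)\in L^1(\Omega).\label{h0}
\end{align}
We write $\langle B_\Gamma,v\rangle:=\int_\Gamma b_\Gamma v$,
$B:=B_\Omega+B_\Gamma$ and $w_0:=c_0\theta_0+\eta(\theta_0)G(\chi_0)$.
Conditions \eqref{hF}--\eqref{hpar} and \eqref{hR}--\eqref{h0} are always in
force. The theorem of \cite{BCFG} requires in addition that $\alpha$ and
$r\alpha'(r)$ be bounded, $R\in L^2(Q)$ and $\theta_0\in H$. The following notion
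of solution is the one used there.

\begin{definition}\label{def}
A solution is a sextuplet $(w,\theta,u,\sigma,\chi,\xi)$ such that, for some
$q\in(1,3/2)$ and $q'=q/(q-1)$,
\begin{align*}
&w,\theta\in L^q(0,T;W^{1,q}(\Omega)),\quad\theta>0\text{ a.e.},\quad
 \dt w\in L^1(0,T;W^{1,q'}(\Omega)^*),\\
&u\in H^2(0,T;V^*)\cap C^1([0,T];H)\cap C^0([0,T];V),\quad
 \sigma\in C^0([0,T];H^3),\\
&\chi\in H^1(0,T;H)\cap L^2(0,T;W_0),\quad\xi\in L^2(Q),\quad
 \xi\in\beta(\chi)\text{ a.e.},
\end{align*}
and, with $a:=\alpha(\theta)G'(\chi)$, the following hold almost everywhere:
\begin{align}
&w=c_0\theta+\eta(\theta)G(\chi),\qquad\sigma=\kappa\nabla u-\gamma(\chi)\ee,
 \label{const}\\
&\langle\dt w,v\rangle+\iO\nabla\theta\cdot\nabla v
 =\iO\bigl(R+|\dt\chi|^2+a\,\dt\chi\bigr)v\quad\forall v\in W^{1,q'}(\Omega),
 \label{heat}\\
&\langle\dt^2u,v\rangle+\iO\sigma\cdot\nabla v=\langle B,v\rangle
 \quad\forall v\in V,\label{wave}\\
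&\dt\chi-\Delta\chi+\theta_c\xi=f,\qquad
 f:=\sigma\cdot\ee\,\gamma'(\chi)-\theta_c\pi(\chi)-a,\label{phase}\\
&w(0)=w_0,\quad u(0)=u_0,\quad\dt u(0)=u_0',\quad\chi(0)=\chi_0.\label{ini}
\end{align}
\end{definition}

\begin{remark}
Equation \eqref{phase} implies $a\in L^2(Q)$. Hence \eqref{heat} is meaningful
for any growth of $\alpha$, and $v=1$ gives $\theta\in L^\infty(0,T;L^1(\Omega))$.
The chain rule \cite[Lemme~3.3]{Bre} gives $\dt F_1(\chi)=\xi\,\dt\chi$, so that
\begin{equation}\label{source}
|\dt\chi|^2+a\,\dt\chi=\dt\chi\,\Delta\chi-\theta_c\,\dt F(\chi)
+\sigma\cdot\ee\,\dt\gamma(\chi).
\end{equation}
\end{remark}

\begin{theorem}\label{exist}
Assume one of the following conditions:
\begin{itemize}
\item[\rm(A)] $\alpha(r)+r|\alpha'(r)|\le C(1+r)^{1/2}$ for all $r\ge0$;
\item[\rm(B)] \eqref{dini} holds, $0\in\beta(0)$, $sG'(s)\ge0$ for all $s$, and
$\chi_0\in L^\infty(\Omega)$.
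\end{itemize}
Then a solution exists. For every $q\in[1,5/4)$ it satisfies
\begin{align*}
&w,\theta\in L^\infty(0,T;L^1(\Omega))\cap L^{4q/3}(Q)\cap
 L^q(0,T;W^{1,q}(\Omega)),\\
&\ln\theta\in L^\infty(0,T;L^1(\Omega))\cap L^2(0,T;V).
\end{align*}
\end{theorem}

Case (A) contains the theorem of \cite{BCFG}. In case (B), the bound on $\chi_0$
is automatic if $F_1$ confines the phase to a bounded interval.

\begin{theorem}\label{nonexist}
Assume that $r^{-2/3}\alpha(r)$ is nondecreasing for large $r$ and that
\eqref{dini} fails. Let $s_*$ be an interior point of $\{F_1<\infty\}$ with
$G'(s_*)\ne0$. Then there is $\chi_0\in V\cap C^0(\overline\Omega)$, arbitrarily
close to $s_*$ in this space, for which no solution exists, whatever $T>0$ and the
other data are.
\end{theorem}

The two theorems combine as follows.

\begin{corollary}
Let $0\in\beta(0)$ and $sG'(s)\ge0$ for all $s$. Suppose that $G$ is not constant
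on $\{F_1<\infty\}$ and that $r^{-2/3}\alpha(r)$ is nondecreasing for large $r$.
Then a solution exists for all data with $\chi_0\in L^\infty(\Omega)$ if and only
if $\int_1^\infty\alpha(r)r^{-2}\,dr<\infty$.
\end{corollary}

\begin{theorem}\label{unique}
Assume that $\chi_0\in W_0$ and that $\xi_0\in\beta(\chi_0)$ a.e.\ for some
$\xi_0\in H$. If {\rm(A)} holds, there is exactly one solution. More generally, if
$\alpha'$ is bounded, at most one solution satisfies
\begin{equation}\label{class}
\alpha(\theta),\ \eta(\theta)\in L^\infty(0,T;H).
\end{equation}
\end{theorem}

\begin{remark}
Theorem~\ref{nonexist} applies to every smoothing of $(r-\theta_M)^+$ that
satisfies our assumptions and leaves this function unchanged for large $r$. It
concerns Definition~\ref{def} and a rough initial phase. It excludes neither
weaker notions of solution nor global solutions for smooth data, and we do not
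settle the latter question. We also leave open uniqueness for general
$\chi_0\in V$, and uniqueness without \eqref{class} in case (B).
\end{remark}

We now introduce the approximating problem. For $n\ge1$ let
$\mathcal T_n\in C^1([0,\infty))$ be bounded, with $\mathcal T_n(r)=r$ on $[0,n]$
and $0\le\mathcal T_n'\le1$. For $r\in\R$ put
$\alpha_n(r):=\alpha(\mathcal T_n(r^+))$ and $\eta_n(r):=\eta(\mathcal T_n(r^+))$.
Then $\eta_n\in C^1(\R)$, and \eqref{cap} holds for $\eta_n$, the first part for
all $r\in\R$. So $r\mapsto c_0r+\eta_n(r)G(s)$ has an inverse
$\Theta_n(\cdot,s)$, and $\Theta_n$ is of class $C^1$ with bounded gradient.

Problem $(P_n)$ consists of \eqref{const}--\eqref{ini} with $\alpha,\eta,w_0$
replaced by $\alpha_n,\eta_n,\min\{w_0,n\}$, and with \eqref{heat} replaced by
\begin{align}
&\langle\dt w,v\rangle+\iO\nabla\theta\cdot\nabla v=\iO hv\quad\forall v\in V,
 \label{heatn}\\
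&h:=\min\{R,n\}+\min\{|\dt\chi|^2+a\,\dt\chi,\,n\}.\label{defh}
\end{align}
We look for $w\in H^1(0,T;V^*)\cap L^2(0,T;V)$. Note that $-a^2/4\le h\le2n$.

We shall use the following bound for the Neumann heat semigroup:
\begin{equation}\label{semi}
\|e^{t\Delta}v\|_\infty\le c\,t^{-3/4}\|v\|\qquad(0<t\le T).
\end{equation}
The letter $c$ denotes positive constants that may change from line to line.
Subscripts indicate further dependences.

\section{The approximating problem}\label{S3}

We first treat the phase equation and the wave equation separately. Let
$J(v):=\iO(\frac12|\nabla v|^2+\theta_cF_1(v))$, extended by $+\infty$ to $H$. We
recall some facts from \cite[Ch.~II--III]{Bre}. The set $\partial J(v)$ is empty
unless $v\in W_0$. It then consists of the functions $A=-\Delta v+\theta_c\xi$
with $\xi\in H$ and $\xi\in\beta(v)$ a.e., and
\begin{equation}\label{split}
\|\Delta v\|^2+\theta_c^2\|\xi\|^2\le\|A\|^2 .
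\end{equation}
For $f\in L^2(Q)$, the problem $\dt\chi+\partial J(\chi)\ni f$, $\chi(0)=\chi_0$,
has a unique solution $\chi[f]\in H^1(0,T;H)\cap L^2(0,T;W_0)$, and
\begin{equation}\label{enchi}
\int_{Q_t}|\dt\chi|^2+J(\chi(t))=J(\chi_0)+\int_{Q_t}f\,\dt\chi .
\end{equation}

\begin{lemma}\label{Lphase}
If $f_k\to f$ weakly in $L^2(Q)$, then $\chi[f_k]\to\chi[f]$ strongly in
$C^0([0,T];H)\cap L^2(0,T;V)$. If $f_k\to f$ strongly, then also
$\dt\chi[f_k]\to\dt\chi[f]$ strongly in $L^2(Q)$.
\end{lemma}

\begin{proof}
By \eqref{split} and \eqref{enchi}, $\chi[f_k]$ is bounded in
$H^1(0,T;H)\cap L^2(0,T;W)$. The first claim follows from
\cite[Cor.~4]{Sim} and maximal monotonicity. If $f_k\to f$ strongly, then
\eqref{enchi} and the lower semicontinuity of $J$ give
$\limsup\int_Q|\dt\chi[f_k]|^2\le\int_Q|\dt\chi[f]|^2$.
\end{proof}

Given $\chi\in H^1(0,T;H)$, equation \eqref{wave} with its initial conditions has
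a unique solution with the regularity of Definition~\ref{def}. Moreover
\cite[Lemma~4.1]{BCFG},
\begin{multline}\label{enu}
\Bigl[\frac\kappa2\|\dt u\|^2+\frac12\|\sigma\|^2
-\kappa\langle B_\Gamma,u\rangle\Bigr]_0^t
+\int_{Q_t}\sigma\cdot\ee\,\dt\gamma(\chi)\\
=\kappa\int_{Q_t}B_\Omega\,\dt u-\kappa\int_0^t\langle\dt B_\Gamma,u\rangle .
\end{multline}
Part (i) of the next lemma is an estimate of Miyatake type \cite{Miy}, for which
we give a direct proof. Part (ii) is needed only in Section~\ref{S6}.

\begin{lemma}\label{Lwave}
{\rm(i)} Let $\psi\in H^1(0,T;H)\cap L^2(0,T;V)$ with $\psi(0)=0$, and let $z$
solve
\begin{equation}\label{zeq}
\langle\dt^2z,v\rangle+\kappa\iO\nabla z\cdot\nabla v=\iO\psi\,\ee\cdot\nabla v
\quad\forall v\in V
\end{equation}
with $z(0)=\dt z(0)=0$. Then
$\|\dt z(t)\|+\|z(t)\|_V\le c\|\psi\|_{L^2(0,t;V)}$ for all $t$.

{\rm(ii)} If $\chi\in H^1(0,T;H)$ and $(u,\sigma)$ solves \eqref{wave} as above,
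then $\sigma\cdot\ee\in H^1(0,T;V^*)$.
\end{lemma}

\begin{proof}
(i) By density, let $\psi$ be smooth and vanish for $t\le0$ and near $t=0$. Then
$z\in C^\infty([0,T];V)$. Let $d$ be the distance from $\Gamma$. Choose a cutoff
$\zeta$ that equals $1$ on $\Gamma$ and is supported in a collar where $d$ is
smooth. In this collar put
\[
\nn:=-\nabla d,\qquad k:=\zeta\psi\,\ee\cdot\nn,\qquad
p(x,t):=k\bigl(x,t-d(x)/\sqrt\kappa\bigr),
\]
and let $p=0$ elsewhere. Then $\nabla p=\kappa^{-1/2}\dt p\,\nn+\mathbf r$, where
$\mathbf r$ is $\nabla k$ evaluated at the same retarded time. By Fubini's
theorem, $\|\mathbf r\|_{L^2(Q_t)}\le c\|\psi\|_{L^2(0,t;V)}$. The trace
inequality on the surfaces $\{d=s\}$ gives
\[
\|p(t)\|^2\le c\int_0^{t\sqrt\kappa}\|\psi(t-s/\sqrt\kappa)\|_V^2\,ds
\le c\|\psi\|_{L^2(0,t;V)}^2 .
\]
The functions $y:=\dt z-\kappa^{-1/2}p$ and $\mathbf y:=\kappa\nabla z-p\,\nn$
vanish at $t=0$. They satisfy $\mathbf y\cdot\nu=0$ on $\Gamma$ and
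\[
\dt y-\dive\mathbf y=-\ee\cdot\nabla\psi+\mathbf r\cdot\nn+p\dive\nn,\qquad
\dt\mathbf y-\kappa\nabla y=\sqrt\kappa\,\mathbf r .
\]
Testing by $\kappa y$ and $\mathbf y$ and adding, we get
$\|y(t)\|+\|\mathbf y(t)\|\le c\|\psi\|_{L^2(0,t;V)}$. This proves (i).

(ii) For $\psi\in C_c^\infty(0,T;V)$, let $z$ solve \eqref{zeq} with
$z(T)=\dt z(T)=0$. Test the time derivative of \eqref{zeq} by $u$, test
\eqref{wave} by $\dt z$, and subtract. With
$\langle\gamma_*,v\rangle:=\iO\gamma(\chi)\ee\cdot\nabla v$ we find
\[
\int_Q\dt\psi\,\ee\cdot\nabla u=\kappa\iO\nabla z(0)\cdot\nabla u_0
+\iO\dt z(0)\,u_0'+\int_0^T\langle B_\Omega+B_\Gamma+\gamma_*,\dt z\rangle .
\]
Since $B_\Gamma+\gamma_*\in H^1(0,T;V^*)$, we may integrate its contribution by
parts. Part (i), with time reversed, then bounds the right-hand side by
$c\|\psi\|_{L^2(0,T;V)}$. Thus $\ee\cdot\nabla u\in H^1(0,T;V^*)$, and the same is
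true of $\gamma(\chi)$.
\end{proof}

If $\chi_k\to\chi$ in $C^0([0,T];H)\cap L^2(0,T;V)$, then
$\gamma(\chi_k)\to\gamma(\chi)$ in the same space. Hence the two lemmas give, for
the corresponding solutions of \eqref{wave},
\begin{equation}\label{compact}
f_k\rightharpoonup f\text{ in }L^2(Q)\quad\Longrightarrow\quad
(\sigma_k,\dt u_k,u_k)\to(\sigma,\dt u,u)\text{ in }C^0([0,T];H^3\times H\times V).
\end{equation}

\begin{theorem}
Problem $(P_n)$ has a solution, and $w\ge0$.
\end{theorem}

\begin{proof}
Given $(f,\bar w)\in L^2(Q)^2$, let $\chi:=\chi[f]$ and let $\sigma$ be the
corresponding stress. Define $\bar h$ by \eqref{defh}, with
$a=\alpha_n(\Theta_n(\bar w,\chi))G'(\chi)$. Let $w$ solve the linear problem
\[
\langle\dt w,v\rangle+\iO\bigl(\partial_1\Theta_n(\bar w,\chi)\nabla w
+\partial_2\Theta_n(\bar w,\chi)\nabla\chi\bigr)\cdot\nabla v=\iO\bar hv,
\qquad w(0)=\min\{w_0,n\}.
\]
Finally, put $\tilde f:=\sigma\cdot\ee\,\gamma'(\chi)-\theta_c\pi(\chi)
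-\alpha_n(\Theta_n(w,\chi))G'(\chi)$.

By \eqref{enchi} and \eqref{enu}, we have
$\|\tilde f(t)\|^2\le C_n(1+\|f\|_{L^2(Q_t)}^2)$ for some $C_n$. So the condition
$\|f(t)\|^2\le C_ne^{C_nt}$ a.e.\ is inherited by $\tilde f$. For such $f$, the
function $w$ is bounded in $H^1(0,T;V^*)\cap L^2(0,T;V)$ independently of
$\bar w$. Thus $(f,\bar w)\mapsto(\tilde f,w)$ maps a closed, bounded, convex
subset of $L^2(Q)^2$ into itself.

This map is compact by Lemma~\ref{Lphase}, \eqref{compact} and the Aubin--Lions
lemma. It is also continuous. Indeed, along a subsequence of any convergent
sequence of arguments, $\bar h$ and the coefficients converge boundedly a.e.\ by
Lemma~\ref{Lphase}, and the limiting linear problem has only one solution.
Schauder's theorem gives a fixed point, which solves $(P_n)$.

On $\{w<0\}$ we have $\theta=w/c_0$, $a=0$ and $h\ge0$. Testing \eqref{heatn} by
$-w^-$ therefore gives $w\ge0$.
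\end{proof}

\section{The existence result}\label{S4}

We prove Theorem~\ref{exist}. We omit the index $n$ until the limit is taken, and
no constant depends on $n$. We have $\lambda_0\theta\le w\le C_0\theta$ and
\begin{equation}\label{grad}
\nabla\theta=\frac{\nabla w-b\,\nabla\chi}{k},\qquad
b:=\eta_n(\theta)G'(\chi),\quad\lambda_0\le k\le C_0,\quad|b|\le cw,
\end{equation}
where $k:=c_0+\eta_n'(\theta)G(\chi)$.

\step{First a priori estimate}
Let $E:=1+\iO w+J(\chi)+\|\dt u\|^2+\|\sigma\|^2$. Take $v=1$ in \eqref{heatn},
use $h\le R+|\dt\chi|^2+a\,\dt\chi$ and \eqref{source}, and add \eqref{enu}. The
terms containing $\dt\gamma(\chi)$ cancel. Since $|F_2(s)|\le c(1+s^2)$ and
$\|u(t)\|_V^2\le c(1+\|\sigma(t)\|^2+\int_0^t\|\dt u\|^2)$, we obtain
\[
E(t)\le c\Bigl(1+\|\chi(t)\|^2+\int_0^tE\Bigr).
\]
Next, test \eqref{phase} by $\chi-s_0$, where $\beta(s_0)\ne\emptyset$, and
$s_0=0$ in case (B). We have $\|a\|^2\le cE$ in case (A) and $a\chi\ge0$ in case
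(B). In both cases $\frac d{dt}\|\chi-s_0\|^2\le c(E+\|\chi-s_0\|^2)$. By
Gronwall's lemma,
\begin{equation}\label{first}
\|w(t)\|_1+\|\chi(t)\|_V+\|\sigma(t)\|\le c\quad\text{on }[0,T].
\end{equation}

\step{Consequences}
Let $q\in(1/2,1)$ and $D_q:=\int_Q(1+w)^{q-2}|\nabla w|^2$. The Sobolev inequality
for $(1+w)^{q/2}$, H\"older's inequality and \eqref{first} give
\begin{equation}\label{sob}
\int_Q(1+w)^{q+2/3}\le c\int_0^T\|1+w\|_{3q}^q\le c_q(1+D_q).
\end{equation}
For $q=9/10$, interpolation between $L^1$ and $L^{3q}$ gives
$\|1+w\|\le c\|1+w\|_{3q}^{27/34}$. As $27/34<9/10$, it follows that
\begin{equation}\label{L1L2}
\int_0^T\|1+w\|\le\eps D_{9/10}+c_\eps\quad\text{for all }\eps>0.
\end{equation}

In case (B), let $Z$ solve the Neumann heat equation with zero initial value and
source $|\sigma\cdot\ee\,\gamma'(\chi)-\theta_c\pi(\chi)|$. It is bounded, by
\eqref{semi} and \eqref{first}. Since $\xi\chi\ge0$ and $a\chi\ge0$, testing by
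$(\pm\chi-\|\chi_0\|_\infty-Z)^+$ shows that
\begin{equation}\label{bdd}
|\chi|\le\|\chi_0\|_\infty+Z\le c\quad\text{in case (B)}.
\end{equation}

\step{Second a priori estimate}
We claim that
\begin{equation}\label{second}
\int_Q(1+w)^{q-2}\bigl(|\nabla w|^2+|\nabla\theta|^2\bigr)\le c_q
\quad(1/2<q<1),
\end{equation}
and that the functions $a^2$ are equi-integrable on $Q$.

In case (A) we have $a^2+b^2\le c(1+w)$. Take $v=(1+w)^{q-1}$ in \eqref{heatn},
and use
\[
h\ge-a^2/4,\qquad
\nabla\theta\cdot\nabla w\ge(2C_0)^{-1}|\nabla w|^2-cb^2|\nabla\chi|^2 .
\]
With \eqref{first}, this gives $D_q\le c_q$. Now \eqref{second} follows from
\eqref{grad}, and equi-integrability from \eqref{sob}.

Consider case (B). Condition \eqref{dini} implies $\alpha(r)=o(r)$. By Taylor's
formula, $|\alpha(r+\delta r)-\alpha(r)-\delta r\alpha'(r)|\le c\delta^2r$ for all
$\delta>0$. Hence $\alpha'(r)\to0$ and $\eta(r)=o(r)$ as $r\to\infty$. So there is
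a bounded function $\omega$, independent of $n$, with
\[
|b|\le\omega(w)(1+w),\qquad\lim_{r\to\infty}\omega(r)=0.
\]

We construct a weight. By \eqref{dini}, the sequence
$p_j:=2^{-j}(1+\alpha^*(2^{j+1}/\lambda_0))+(1+j)^{-2}$, $j\ge0$, is summable.
Choose a summable sequence $p_j'\ge p_j$ with $p_j'/p_j\to\infty$, and set
\[
\Psi(r):=\sum_{j\ge0}p_j'\,2^j\varrho\bigl(2^{-j}(1+r)\bigr),\qquad
\varrho(x):=\frac{x^2}{1+x^2}.
\]
Term by term one checks that
\[
0\le(1+r)\Psi'\le2\Psi,\quad(1+r)^2|\Psi''|\le6\Psi,\quad\Psi\le c(1+r),\quad
\int_0^\infty\frac{\Psi(r)\,dr}{(1+r)^2}<\infty .
\]
Moreover, $\Psi(r)\ge2^{j-1}p_j'$ for $2^j\le1+r<2^{j+1}$. Therefore
\begin{equation}\label{Psi}
(1+r)^q\le c_q\Psi(r)\quad(q<1),\qquad
\Lambda(r):=\frac{\Psi(r)}{1+\alpha^*(r/\lambda_0)}\to\infty\quad(r\to\infty).
\end{equation}
For a large constant $K$, define $\Phi$ by $\Phi(0)=0$ and
$\Phi'(r)=K\int_r^\infty\Psi(s)(1+s)^{-2}ds$. We consider
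\[
\mathcal J:=\iO\Bigl(\Phi(w)-\frac12\chi^2\Psi(w)\Bigr).
\]
Below, $\Phi$, $\Psi$ and their derivatives are evaluated at $w$. Put
$M:=\Phi'-\frac12\chi^2\Psi'$ and $P:=-\Phi''+\frac12\chi^2\Psi''$. We have
$\Phi'\ge K\Psi/(1+w)$. So, by \eqref{bdd}, for all large $K$
\[
0\le M\le\Phi',\qquad
\frac K2\frac{\Psi}{(1+w)^2}\le P\le2K\frac{\Psi}{(1+w)^2}.
\]
The function $M$ belongs to $L^2(0,T;V)$, and $\chi\Psi\in V$ for a.e.\ $t$.
Mollification in time justifies
$\mathcal J'=\langle\dt w,M\rangle-\iO\chi\Psi\,\dt\chi$. Inserting \eqref{heatn}
and \eqref{phase}, we get $\mathcal J'=\iO(I_1+I_2+I_3)$, where
\begin{align*}
I_1&:=\nabla\theta\cdot(P\nabla w+\chi\Psi'\nabla\chi)+\Psi|\nabla\chi|^2
 +\chi\Psi'\nabla w\cdot\nabla\chi,\\
I_2&:=hM+\chi\Psi a,\\
I_3&:=\chi\Psi\bigl(\theta_c\xi+\theta_c\pi(\chi)-\sigma\cdot\ee\,\gamma'(\chi)\bigr).
\end{align*}

Let $g:=|\nabla w|/(1+w)$. By \eqref{grad} and Young's inequality, with $c$
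independent of $K$,
\begin{align*}
I_1&\ge\Psi\Bigl(\frac K{2C_0}g^2-c(1+K\omega)g|\nabla\chi|
 +(1-c\omega)|\nabla\chi|^2\Bigr)\\
&\ge\Psi\Bigl(\frac K{4C_0}g^2
 +\Bigl(1-c\omega-\frac cK(1+K\omega)^2\Bigr)|\nabla\chi|^2\Bigr).
\end{align*}
We now fix $K\ge4C_0$ so large that also $c/K\le1/4$. The last coefficient then
exceeds $1/2$ for large $w$. Hence
\[
I_1\ge\tfrac12\Psi\bigl(g^2+|\nabla\chi|^2\bigr)-c|\nabla\chi|^2 .
\]
Let $L>0$ be a Lipschitz constant of $G'$. Since $G'(0)=0$ and $sG'(s)\ge0$, we
have $sG'(s)\ge G'(s)^2/L$. Also $\alpha_n(\theta)\le\alpha^*(w/\lambda_0)$. Thus
\[
I_2\ge\Bigl(\frac{\Lambda(w)}L-\frac{\Phi'(w)}4\Bigr)a^2
\ge\frac{\Lambda(w)}{2L}a^2-c,
\]
because $\Phi'$ is bounded, $\Lambda\to\infty$, and $a$ is bounded where $w$ is.
Finally, $\chi\xi\ge0$ and \eqref{first} give $\iO I_3\ge-c\|1+w\|$.

We integrate in time. We have $|\mathcal J|\le c$ by \eqref{first}, and the
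contribution of $I_3$ is absorbed by means of \eqref{L1L2} and \eqref{Psi}. The
result is
\[
\int_Q\Psi(w)\bigl(g^2+|\nabla\chi|^2\bigr)+\int_Q\Lambda(w)a^2\le c .
\]
The first integral gives \eqref{second}, as
$|\nabla\theta|\le c(1+w)(g+|\nabla\chi|)$. The second shows that
$\int_{\{w>\ell\}}a^2\to0$ as $\ell\to\infty$, uniformly in $n$. Since
$|a|\le c_\ell$ on $\{w\le\ell\}$, the claim is proved.

\step{Consequence}
As in \cite{BG}, \eqref{sob} and \eqref{second} bound $w$ and $\theta$ in $L^p(Q)$
for all $p<5/3$. For $s<5/4$ we have $s/(2-s)<5/3$, and
\[
\int_Q\bigl(|\nabla w|+|\nabla\theta|\bigr)^s
\le c_q\Bigl(\int_Q(1+w)^{(2-q)s/(2-s)}\Bigr)^{1-s/2}\le c_s
\]
if $q$ is close to $1$. Moreover, $f$ is bounded in $L^2(Q)$, and so is $\dt\chi$
by \eqref{enchi}. Hence $h$ is bounded in $L^1(Q)$, and $\dt w$ is bounded in
$L^1(0,T;W^{1,s'}(\Omega)^*)$ for $1<s<5/4$.

\step{Third a priori estimate}
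Take $v=1/(w+\eps)$ in \eqref{heatn}, with $\eps\in(0,1)$. We have $|b|\le cw$,
and $a^2/(w+\eps)\le c+a^2$ because $\alpha(0)=0$. Therefore
\[
\frac1{2C_0}\int_{Q_t}|\nabla\ln(w+\eps)|^2-\iO\ln(w(t)+\eps)
\le c+\iO|\ln w_0| .
\]
Let $\eps\to0$ and use \eqref{first} and \eqref{grad}. We find that $\ln w$ and
$\ln\theta$ are bounded in $L^\infty(0,T;L^1(\Omega))\cap L^2(0,T;V)$.

\step{Convergence and end of the proof}
Along a subsequence, $f_n\rightharpoonup f$ in $L^2(Q)$. By Lemma~\ref{Lphase} and
\eqref{compact}, $\chi_n\to\chi:=\chi[f]$, $u_n\to u$ and $\sigma_n\to\sigma$
strongly in the spaces given there, and \eqref{wave} holds. By
\cite[Cor.~4]{Sim}, we may assume that $w_n\to w$ in $L^1(Q)$, and that $w_n$ and
$\chi_n$ converge a.e.

The truncation is inactive where $w_n\le\lambda_0n$. Hence $\theta_n\to\theta$
a.e., and \eqref{const} holds. All the bounds pass to the limit. In particular,
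Fatou's lemma gives $\theta>0$ a.e.

By equi-integrability and Vitali's theorem, $a_n\to\alpha(\theta)G'(\chi)$ in
$L^2(Q)$. So $f_n\to f$ strongly, and \eqref{phase} holds. Lemma~\ref{Lphase} now
gives $\dt\chi_n\to\dt\chi$ in $L^2(Q)$, whence
$h_n\to R+|\dt\chi|^2+a\,\dt\chi$ in $L^1(Q)$. Passing to the limit in the time
integral of \eqref{heatn}, we obtain \eqref{heat}, the regularity of $\dt w$ and
$w(0)=w_0$. \qed

\section{The nonexistence result}\label{S5}

We prove Theorem~\ref{nonexist}. The function $\tilde\alpha(r):=\min\{\alpha(r),r\}$
has the same monotonicity property as $\alpha$, and
$\int_1^\infty\tilde\alpha(r)r^{-2}dr=\infty$. Indeed, otherwise
$\tilde\alpha(r)=o(r)$, so $\tilde\alpha=\alpha$ for large $r$ and \eqref{dini}
would hold. For large $j$, put $r_j:=2^{-j}$ and let $M_j$ be the largest solution
of $\tilde\alpha(M_j)=4^j$. Then
\begin{equation}\label{Mj}
4^j\le M_j\le M_{j+1}\le8M_j,\qquad\sum_j\frac{4^j}{M_j}=\infty,\qquad
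s\le M_j\bigl(1+r_j^4\alpha(s)^2\bigr)\quad(s\ge0).
\end{equation}
The series diverges because
$\int_{M_j}^{M_{j+1}}\tilde\alpha(r)r^{-2}dr\le4^{j+1}/M_j$. The last inequality
holds because $\alpha(s)\ge4^j(s/M_j)^{2/3}$ for $s\ge M_j$.

For any solution, the function $\mu:=|\dt\chi|^2+|\Delta\chi|^2+a^2$ is integrable
on $Q$. The next lemma bounds it from below near a concentration of initial
energy.

\begin{lemma}\label{Llocal}
There are $\eps,K>0$, depending only on the structure and on $s_*$, with the
following property. Consider a solution with $\|\chi_0-s_*\|_\infty\le\sqrt\eps$.
Let $j$ be large enough, depending on the solution, and let $r=r_j$. If
$B_{4r}=B_{4r}(x_0)\subset\Omega$ and $\int_{B_r}|\nabla\chi_0|^2\ge Kr^3M_j$, then
\begin{equation}\label{lower}
\int_0^{r^2}\!\!\int_{B_{4r}}\frac{\sqrt t}r\,\mu>\eps r .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that \eqref{lower} fails, with $\eps\le1$. In this proof, $c$ depends only
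on the structure and on $s_*$. By the Cauchy--Schwarz inequality and the mean
value inequality, there is $t_*\in(r^2/2,r^2)$ such that
\begin{equation}\label{small}
\int_0^{r^2}\|\dt\chi\|_{L^2(B_{4r})}\,dt\le\sqrt{2\eps}\,r^{3/2},\qquad
\int_{B_{4r}}\mu(t_*)\le\frac{3\eps}r .
\end{equation}
Put $\zeta:=\bigl((1-|x-x_0|^2/(4r^2))^+\bigr)^3$. Then $\zeta\ge1/3$ on $B_r$,
$|\nabla\zeta|^2\le c\zeta/r^2$ and $\Delta\zeta\ge-c\zeta/r^2$. We estimate the
local energy
\[
\mathcal E(t):=\iO\zeta\Bigl(w+\frac12|\nabla\chi|^2+\theta_cF_1(\chi)\Bigr)(t)
\]
at time $t_*$ from above and from below.

Let $v:=\chi(t_*)-s_*$. By \eqref{small},
$\|v\|_{L^2(B_{4r})}\le c\sqrt\eps\,r^{3/2}$. Interior elliptic regularity in
three dimensions gives
\[
\|v\|_{L^\infty(B_{2r})}+r^{-1/2}\|\nabla v\|_{L^2(B_{2r})}
\le c\bigl(r^{1/2}\|\Delta v\|_{L^2(B_{4r})}+r^{-3/2}\|v\|_{L^2(B_{4r})}\bigr)
\le c\sqrt\eps .
\]
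We fix $\eps$ so small that $F_1(\chi(t_*))\le c$ and $|G'(\chi(t_*))|\ge1/c$ on
$B_{2r}$. Then $\int_{B_{2r}}\alpha(\theta(t_*))^2\le c/r$. By \eqref{Mj}, we have
$\int_{B_{2r}}\theta(t_*)\le cr^3M_j$ and $r\le r^3M_j$. Thus
\begin{equation}\label{upper}
\mathcal E(t_*)\le cr^3M_j .
\end{equation}

On the other hand, take $v=\zeta$ in \eqref{heat} and use \eqref{source}. We find
that $\mathcal E$ is absolutely continuous, with
\[
\mathcal E'=\iO\theta\Delta\zeta-\iO\dt\chi\,\nabla\chi\cdot\nabla\zeta
+\iO\zeta\Bigl(R+\bigl(\sigma\cdot\ee\,\gamma'(\chi)-\theta_c\pi(\chi)\bigr)
\dt\chi\Bigr).
\]
For large $j$ we have
$\sup_t\|\sigma\cdot\ee\,\gamma'(\chi)-\theta_c\pi(\chi)\|\le r^{-1/2}$. Since
$R\ge0$, the function $y:=(\mathcal E+r)^{1/2}$ then satisfies
\[
y'\ge-cr^{-2}y-cr^{-1}\|\dt\chi\|_{L^2(B_{4r})}.
\]
By \eqref{small}, $y(0)\le c\,y(t_*)+c\sqrt r$. With \eqref{upper}, this gives
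$\mathcal E(0)\le cr^3M_j$. But $\mathcal E(0)\ge\frac K6r^3M_j$, a contradiction
for large $K$.
\end{proof}

\step{Construction of the initial phase}
Let $m_j$ be the smallest integer power of $2$ with $m_j\ge Kr_j^3M_j$. By
\eqref{Mj},
\[
m_j/m_{j+1}\in\{1,2,4,8\},\qquad\sum_jr_j/m_j=\infty .
\]
In particular, $m_j\to0$. Fix $\delta\in(0,\sqrt\eps)$. In a compact subset of
$\Omega$, choose disjoint dyadic cubes $S_k$, $k\ge1$, with sides $r_{i_k}$, where
$i_k\to\infty$ and $m_{i_k}\le\delta2^{-k}$.

We select cubes inside $S_k$ recursively, starting from $S_k$ itself. In each
selected cube of side $r_j$, we select $m_j/m_{j+1}$ of its eight dyadic children.
This gives $m_{i_k}/m_j$ cubes of side $r_j$. We stop at a level $\ell_k$ such that
\begin{equation}\label{stop}
\sum_{j=i_k}^{\ell_k}r_j\,\frac{m_{i_k}}{m_j}\ge1 .
\end{equation}
In each cube of this last level we place a smooth, compactly supported function
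with Dirichlet integral $m_{\ell_k}$ and modulus at most $\delta/k$. A rapidly
oscillating function will do.

Let $\chi_0$ be $s_*$ plus the sum of all these functions. Then
$\chi_0\in V\cap C^0(\overline\Omega)$, $\|\chi_0-s_*\|_\infty\le\delta$ and
$\|\nabla\chi_0\|^2\le\delta$. For small $\delta$, $F_1(\chi_0)$ is bounded. Every
selected cube of side $r_j$ carries the Dirichlet integral $m_j$.

\step{End of the proof}
Suppose that a solution exists, and let $N_j$ be the total number of selected
cubes of side $r_j$. For $j\ge j_0$, with $j_0$ large, Lemma~\ref{Llocal} applies
at the center of each of them. For fixed $j$, the balls $B_{4r_j}$ have bounded
overlap. Moreover, $\sum_{j:\,r_j^2>t}\sqrt t/r_j\le2$ for all $t>0$. Summing
\eqref{lower}, we obtain
\[
\eps\sum_{j\ge j_0}N_jr_j\le c\int_Q\mu<\infty .
\]
This contradicts \eqref{stop}, since $i_k\ge j_0$ for infinitely many $k$. \qed

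\section{The uniqueness result}\label{S6}

We prove Theorem~\ref{unique}. Under (A), $\alpha'$ is bounded, and every solution
satisfies \eqref{class} because $\theta\in L^\infty(0,T;L^1(\Omega))$. So only the
last assertion needs a proof. We start with a decay estimate of Campanato type.

\begin{lemma}\label{Lmorrey}
Let $f\in L^\infty(0,T;H)$, $\partial J(\chi_0)\ne\emptyset$, $\chi=\chi[f]$ and
$A:=f-\dt\chi$. Then $\int_I\|A\|^2\le c|I|^{19/20}$ for all intervals
$I\subset(0,T)$.
\end{lemma}

\begin{proof}
For $t<0$, set $\chi=\chi_0$ and let $f=A$ be a fixed element of
$\partial J(\chi_0)$. Let $M:=\operatorname{ess\,sup}\|f\|$. Fix $t$, and put
$D(\tau):=\int_{t-\tau}^t\|A\|^2$. For $\tau\le1$ and $\lambda\in(0,1/4)$, choose
$t_1\in(t-\tau,t-\tau/2)$ and $t_2\in(t-2\lambda\tau,t-\lambda\tau)$ with
$A(t_i)\in\partial J(\chi(t_i))$ and
\[
\|A(t_1)\|^2\le2D(\tau)/\tau,\qquad\|A(t_2)\|^2\le D(\tau)/(\lambda\tau).
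\]
Let $v$ solve $v'+\partial J(v)\ni0$ with $v(t_1)=\chi(t_1)$. By
\cite[Ch.~III]{Bre}, on $[t_1,t]$ we have $\|\chi-v\|\le M\tau$, and the right
derivative satisfies $-v'\in\partial J(v)$ and $\|v'\|\le\|A(t_1)\|$. Convexity
and the energy identity for $v$ give
\begin{gather*}
J(\chi(t_2))-J(v(t_2))\le M\tau\|A(t_2)\|,\qquad
J(v(t))-J(\chi(t))\le M\tau\|A(t_1)\|,\\
J(v(t_2))-J(v(t))\le2\lambda\tau\|A(t_1)\|^2 .
\end{gather*}
Now $\int_{t_2}^t\|A\|^2=J(\chi(t_2))-J(\chi(t))+\int_{t_2}^t\iO fA$. Hence
\[
D(\lambda\tau)\le4\lambda D(\tau)+c_\lambda M\sqrt{\tau D(\tau)}
\le5\lambda D(\tau)+c_\lambda M^2\tau .
\]
Choose $\lambda$ with $10\lambda\le\lambda^{19/20}$ and iterate.
\end{proof}

Consider two solutions satisfying \eqref{class}, labeled by $i=1,2$. The symbol
$\delta$ denotes the difference of corresponding quantities, and we put
\[
y:=\chi_1-\chi_2,\qquad S:=\chi_1+\chi_2,\qquad
\psi:=\gamma(\chi_1)-\gamma(\chi_2).
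\]
Suppose that the solutions agree up to a time $t_0\in[0,T)$. It suffices to show
that they agree on a short interval $I=(t_0,t_1)$. Let $Q_I:=\Omega\times I$. From
now on, $c$ may depend on the two solutions but not on $I$, and $\eps$ denotes
quantities that tend to $0$ with $|I|$. We fix any number
$N>\|\delta f\|_{L^2(Q_I)}$. Neither $c$ nor $\eps$ depends on $N$.

\step{A weighted inequality}
By \eqref{class}, $f_i\in L^\infty(0,T;H)$. By Lemma~\ref{Lmorrey} and
\eqref{split}, the function
\[
\rho:=1+\sum_{i=1}^2\bigl(\|\dt\chi_i\|+\|\chi_i\|_W+\|\xi_i\|\bigr)
\]
satisfies $\int_{I'}\rho^2\le c|I'|^{19/20}$ on all intervals $I'$. A dyadic
decomposition gives $\sup_s\int_0^T|t-s|^{-9/10}\rho(t)^2dt\le c$.

Let $Z\in H^1(I;H)\cap L^2(I;W_0)$ vanish at one endpoint of $I$, and put
$\|Z\|_X:=\|\dt Z\|_{L^2(Q_I)}+\|\Delta Z\|_{L^2(Q_I)}$. This norm controls those
of $L^\infty(I;V)$ and $L^2(I;W)$. By \eqref{semi},
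$\|Z(t)\|_\infty\le c\int_I|t-s|^{-3/4}g(s)\,ds$, where
$g:=\|\dt Z\|+\|\Delta Z\|$. H\"older's inequality with exponents $3,6,2$ yields
\[
\|Z(t)\|_\infty^3\le c|I|^{3/20}\|g\|_{L^2(I)}\int_I|t-s|^{-9/10}g(s)^2ds .
\]
Multiplying by $\rho^2$ and integrating, we obtain the first of the inequalities
\begin{equation}\label{trace}
\int_I\rho^2\|Z\|_\infty^3\le\eps\|Z\|_X^3,\qquad
\int_I\rho^2\|Z\|_\infty^2\le\eps\|Z\|_X^2 .
\end{equation}
The second follows by H\"older's inequality. These are trace inequalities of the
kind studied in \cite{Ada}.

\step{Estimates for the phase and the stress}
Let $Y$ solve $\dt Y-\Delta Y=|\delta f|$ with the Neumann condition and
$Y(t_0)=0$. Then $\|Y\|_X\le cN$. We have
\begin{equation}\label{yeq}
\dt y-\Delta y+\theta_c\,\delta\xi=\delta f,\qquad y\,\delta\xi\ge0 .
\end{equation}
By Kato's inequality, $y^+$ and $y^-$ are weak subsolutions of the problem for
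$Y$. So the functions $U_\pm:=Y-y^\pm$ are weak supersolutions of the homogeneous
Neumann heat equation, and
\[
0\le U_\pm\le Y,\qquad|y|\le Y,\qquad y=U_--U_+ .
\]
Testing \eqref{yeq} by $y$ gives $\|\nabla y\|_{L^2(Q_I)}\le\eps N$. Furthermore,
$|\nabla\psi|\le c(|\nabla y|+Y|\nabla\chi_2|)$. By \eqref{trace} and
Lemma~\ref{Lwave}(i),
\begin{equation}\label{dsigma}
\|\psi\|_{L^2(I;V)}+\|\psi\|_{L^\infty(I;H)}+\|\delta\sigma\|_{L^\infty(I;H)}
\le\eps N .
\end{equation}

\step{Estimate for the heat source}
Let $\phi$ be smooth on $\overline{Q_I}$, with $\partial_\nu\phi=0$ and
$\phi(t_1)=0$. We claim that
\begin{equation}\label{key}
\Bigl|\int_{Q_I}\bigl(\delta w\,\dt\phi+\delta\theta\,\Delta\phi\bigr)\Bigr|
\le\eps N\|\phi\|_X .
\end{equation}
We may assume $\|\phi\|_X=1$. By \eqref{heat} and \eqref{source}, the integral
equals $-(K_1+K_2+K_3+K_4)$, where
\begin{align*}
K_1&:=\frac12\int_{Q_I}\phi\,(\dt S\,\Delta y+\dt y\,\Delta S),&
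K_2&:=\theta_c\int_{Q_I}\dt\phi\;\delta(F(\chi)),\\
K_3&:=\int_{Q_I}\phi\,\delta\sigma\cdot\ee\,\dt\gamma(\chi_2),&
K_4&:=\int_{Q_I}\phi\,\sigma_1\cdot\ee\,\dt\psi .
\end{align*}
By convexity, $|\delta(F(\chi))|\le c\,Y\sum_i(1+|\chi_i|+|\xi_i|)$. Thus
\eqref{trace} and \eqref{dsigma} give $|K_2|+|K_3|\le\eps N$.

The product $\phi\psi$ vanishes at both endpoints of $I$. By
Lemma~\ref{Lwave}(ii),
\[
K_4=-\int_I\langle\dt(\sigma_1\cdot\ee),\phi\psi\rangle
-\int_{Q_I}\sigma_1\cdot\ee\,\psi\,\dt\phi .
\]
The last term is at most $\eps N$ in modulus, and
$\|\dt(\sigma_1\cdot\ee)\|_{L^2(I;V^*)}\le\eps$. So $|K_4|\le\eps N$ follows once
we show that $\|\phi\psi\|_{L^2(I;V)}\le cN$. Testing \eqref{yeq} by $\phi^2y$, we
get
\[
\int_{Q_I}\phi^2|\nabla y|^2\le c\int_{Q_I}\bigl(Y^2|\phi\,\dt\phi|
+Y^2|\nabla\phi|^2+\phi^2Y|\delta f|\bigr)\le cN^2 .
\]
Here we used \eqref{trace} and the bounds for $\phi$ and $Y$ in
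$L^\infty(I;V)\subset L^\infty(I;L^6(\Omega))$. The same bounds control $\phi Y$,
$Y\nabla\phi$ and $\phi Y\nabla\chi_2$ by $cN$ in $L^2(Q_I)$, as required.

It remains to treat $K_1$. We integrate by parts, first for smooth $S$ and then by
density:
\begin{equation}\label{K1}
2K_1=-\int_{Q_I}y\,(\dt\phi\,\Delta S+\dt S\,\Delta\phi)
-2\int_{Q_I}\dt S\,\nabla y\cdot\nabla\phi .
\end{equation}
The first integral is at most $\eps N$ in modulus, by \eqref{trace}. For the
second, let $U=U_\pm$ and
\[
\Xi^2:=\int_{Q_I}\frac{|\nabla U|^2|\nabla\phi|^2}{(N+U)^3}.
\]
Test the inequality $\dt U-\Delta U\ge0$ by $(N+U)^{-2}|\nabla\phi|^2$. In the term
containing $\dt U$, integrate by parts in time and then in space. This gives
\begin{align*}
2\Xi^2&\le\frac{\|\nabla\phi(t_0)\|^2}N
-2\int_{Q_I}\dt\phi\,\dive\frac{\nabla\phi}{N+U}
+\int_{Q_I}\frac{\nabla U\cdot\nabla|\nabla\phi|^2}{(N+U)^2}\\
&\le cN^{-1}+cN^{-1/2}\,\Xi .
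\end{align*}
Hence $\Xi\le cN^{-1/2}$. The first inequality in \eqref{trace} now yields
\[
\int_{Q_I}|\dt S|\,|\nabla U|\,|\nabla\phi|
\le\Xi\Bigl(\int_I\rho^2\bigl(N+\|Y\|_\infty\bigr)^3\Bigr)^{1/2}\le\eps N .
\]
Since $y=U_--U_+$, this bounds the second integral in \eqref{K1} and proves
\eqref{key}.

\step{Estimate for the temperature}
We first check that $\delta\theta\in L^2(Q_I)$. By \eqref{class},
$\delta w-c_0\,\delta\theta\in L^2(Q_I)$. For $g\in C_c^\infty(Q_I)$, insert in
\eqref{key} the solution of $\dt\phi+c_0^{-1}\Delta\phi=g$ with
$\partial_\nu\phi=0$ and $\phi(t_1)=0$. We see that $g\mapsto\int_{Q_I}g\,\delta w$
is bounded on $L^2(Q_I)$. Thus $\delta w,\delta\theta\in L^2(Q_I)$. By density,
\eqref{key} extends to all $\phi\in H^1(I;H)\cap L^2(I;W_0)$ with $\phi(t_1)=0$.

By \eqref{cap}, we can write
$\delta w=k\,\delta\theta+\eta(\theta_2)\,\delta(G(\chi))$, where $k$ is measurable
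and $\lambda_0\le k\le C_0$. The problem
\[
k\,\dt\phi+\Delta\phi=\delta\theta,\qquad\partial_\nu\phi=0,\qquad\phi(t_1)=0
\]
has a solution with $\|\phi\|_X\le c\|\delta\theta\|_{L^2(Q_I)}$. Indeed, testing
by $\dt\phi$ gives the estimate, and the method of continuity gives existence
(cf.\ \cite{PS}). By \eqref{class} and \eqref{trace},
$\|\eta(\theta_2)\,\delta(G(\chi))\|_{L^2(Q_I)}\le\eps N$. Inserting this $\phi$ in
\eqref{key}, we conclude that
\begin{equation}\label{dtheta}
\|\delta\theta\|_{L^2(Q_I)}\le\eps N .
\end{equation}

\step{End of the proof}
Since $\alpha$, $G'$, $\gamma'$ and $\pi$ are Lipschitz,
\[
|\delta f|\le c\bigl(|\delta\sigma|+|\delta\theta|
+(1+|\sigma_2|+\alpha(\theta_2))Y\bigr).
\]
By \eqref{trace}, \eqref{dsigma} and \eqref{dtheta}, we get
$\|\delta f\|_{L^2(Q_I)}\le\eps N$. Choose $I$ so short that this last $\eps$ is at
most $1/2$, and let $N$ decrease to $\|\delta f\|_{L^2(Q_I)}$. Then $\delta f=0$,
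and so $y$, $\delta\sigma$ and $\delta\theta$ vanish on $Q_I$. The remaining
components agree by \eqref{const}, \eqref{wave} and \eqref{phase}. \qed

\begin{thebibliography}{99}

\bibitem{Ada} D.R. Adams, A trace inequality for generalized potentials,
{\it Studia Math.} {\bf 48} (1973) 99--105.

\bibitem{BFG} V. Berti, M. Fabrizio, D. Grandi, Phase transitions in shape memory
alloys: a non-isothermal Ginzburg--Landau model, {\it Phys. D} {\bf 239} (2010)
95--102.

\bibitem{BG} L. Boccardo, T. Gallou\"et, Non-linear elliptic and parabolic
equations involving measure data, {\it J. Funct. Anal.} {\bf 87} (1989) 149--169.

\bibitem{BCFG} E. Bonetti, P. Colli, M. Fabrizio, G. Gilardi, Existence of
solutions for a mathematical model related to solid-solid phase transitions in
shape memory alloys, {\it Arch. Ration. Mech. Anal.} {\bf 219} (2016) 203--254;
arXiv:1307.1572.

\bibitem{BFL} G. Bonfanti, M. Fr\'emond, F. Luterotti, Global solution to a
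nonlinear system for irreversible phase changes, {\it Adv. Math. Sci. Appl.}
{\bf 10} (2000) 1--24.

\bibitem{Bre} H. Brezis, ``Op\'erateurs maximaux monotones et semi-groupes de
contractions dans les espaces de Hilbert'', North-Holland, Amsterdam, 1973.

\bibitem{BF} A. Brunk, M. Fritz, Generalised dissipative solutions for a
non-isothermal phase-field system: existence, weak-strong uniqueness, and
long-time behaviour, arXiv:2608.26297 (2026).

\bibitem{DFG} F. Daghia, M. Fabrizio, D. Grandi, A non isothermal Ginzburg--Landau
model for phase transitions in shape memory alloys, {\it Meccanica} {\bf 45}
(2010) 797--807.

\bibitem{FPR} E. Feireisl, H. Petzeltov\'a, E. Rocca, Existence of solutions to a
phase transition model with microscopic movements, {\it Math. Methods Appl. Sci.}
{\bf 32} (2009) 1345--1369, and the subsequent erratum.

\bibitem{HY} A. Haraux, A. Youkana, On a result of K. Masuda concerning
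reaction-diffusion equations, {\it T\^ohoku Math. J.} {\bf 40} (1988) 159--163.

\bibitem{LRS} R. Lasarzik, E. Rocca, G. Schimperna, Weak solutions and weak-strong
uniqueness for a thermodynamically consistent phase-field model, arXiv:1907.12816
(2019).

\bibitem{LS} F. Luterotti, U. Stefanelli, Existence result for the one-dimensional
full model of phase transitions, {\it Z. Anal. Anwendungen} {\bf 21} (2002)
335--350.

\bibitem{Miy} S. Miyatake, Mixed problem for hyperbolic equation of second order,
{\it J. Math. Kyoto Univ.} {\bf 13} (1973) 435--487.

\bibitem{PS} M. Pierre, D. Schmitt, Blowup in reaction-diffusion systems with
dissipation of mass, {\it SIAM J. Math. Anal.} {\bf 28} (1997) 259--269.

\bibitem{Sim} J. Simon, Compact sets in the space $L^p(0,T;B)$, {\it Ann. Mat. Pura
Appl. (4)} {\bf 146} (1987) 65--96.

\end{thebibliography}
\end{document}
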